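\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{redrule}{Reduction Rule}
\newtheorem{branchrule}{Branching Rule}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hfree}{\textsc{$\HH$-free SCC Deletion}}
\newcommand{\scattered}{\textsc{$(\Pi_1,\dots,\Pi_d)$ SCC Deletion}}

\title{Deletion to $\HH$-free Strong Components:\\ a dichotomy for connected forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \hfree{} we want to remove at most $k$ vertices from a digraph so that no strong component contains a member of a fixed finite family $\HH$ as a subgraph. The problem generalizes \textsc{Directed Feedback Vertex Set}. Neogi, Ramanujan, Saurabh and Sharma proved that it is fixed-parameter tractable (FPT) if all members of $\HH$ are rooted or one of them is a directed path. They left the remaining families open.

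We show that the problem is W[1]-hard already when $\HH$ consists of one oriented path on four vertices, and we classify all finite families of weakly connected digraphs. If $\HH$ excludes the same strongly connected digraphs as some finite family of out-rooted digraphs, or some finite family of in-rooted digraphs, then the problem can be solved in time $2^{\OO(k^2)}n^{\OO(1)}$. Otherwise it is W[1]-hard. The algorithm uses iterative compression and important separators, like that of Jacob, de Kroon, Majumdar and Raman for deletion to scattered graph classes. It also allows different strong components to exclude different families.
\end{abstract}

\section{Introduction}

Several basic deletion problems on digraphs ask for a small set of vertices whose removal leaves only simple strong components. In \textsc{Directed Feedback Vertex Set} the components must be single vertices. Chen et al.~\cite{CLLOR} showed that this problem is FPT. G\"oke, Marx and Mnich~\cite{GMM19} extended the result to components of bounded size and to components that are cycles. Neogi et al.~\cite{NRSS} then placed these problems in one framework. For a fixed finite family $\HH$ of digraphs, \hfree{} requires every strong component to be \emph{$\HH$-free}, that is, to have no subgraph isomorphic to a member of $\HH$.

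Call a digraph \emph{out-rooted} if one of its vertices, a \emph{root}, reaches all the others. Call it \emph{in-rooted} if its reverse is out-rooted. It is shown in~\cite{NRSS} that \hfree{} is FPT if all members of $\HH$ are out-rooted (by symmetry, also if all are in-rooted), and if $\HH$ contains a directed path. Whether it is FPT for every finite $\HH$ was left open.

The usual branching on a forbidden subgraph~\cite{Cai} does not solve the problem. A solution need not delete any vertex of that subgraph, since it is enough to spread the subgraph over several strong components. The same difficulty arises in undirected graphs when each component may choose among several classes. This is deletion to \emph{scattered} classes, which Jacob et al.~\cite{JKMR} proved to be FPT for all classes with finitely many forbidden induced subgraphs.

\medskip
\noindent{\bf Our results:}
We answer the question in the negative, unless $\mathrm{FPT}=\mathrm{W}[1]$, and determine the boundary of tractability for connected forbidden subgraphs. We work with the following problem, in which the digraph classes $\Pi_1,\dots,\Pi_d$ are fixed. The problem of Neogi et al.\ is the case $d=1$.

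\medskip
\noindent\fbox{\begin{minipage}{.95\textwidth}
\scattered\\
{\bf Input:} A digraph $D$ on $n$ vertices and an integer $k$.\\
{\bf Parameter:} $k$\\
{\bf Question:} Can we remove at most $k$ vertices from $D$ so that each remaining strong component lies in $\Pi_1\cup\dots\cup\Pi_d$?
\end{minipage}}
\medskip

Two families $\HH$ and $\HH'$ are \emph{equivalent} if every strongly connected digraph is $\HH$-free exactly when it is $\HH'$-free. Equivalent families define the same problem.

\begin{theorem}\label{thm:dichotomy}
Let $\HH$ be a finite family of weakly connected digraphs. If $\HH$ is equivalent to a finite family of out-rooted digraphs or to a finite family of in-rooted digraphs, then \hfree{} can be solved in time $2^{\OO(k^2)}n^{\OO(1)}$. Otherwise it is \textup{W[1]}-hard. In particular, it is \textup{W[1]}-hard when $\HH$ consists of the oriented path $a\to b\leftarrow c\to e$.
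\end{theorem}

The proof gives a finite test on $\HH$ that produces either the equivalent family or the gadgets for the hardness proof. The algorithmic half holds for any number of classes.

\begin{theorem}\label{thm:algorithm}
Suppose that each of $\Pi_1,\dots,\Pi_d$ is defined by forbidding finitely many out-rooted digraphs, as subgraphs or as induced subgraphs. Then \scattered{} can be solved deterministically in time $2^{\OO(k^2)}n^{\OO(1)}$. The same holds if all forbidden digraphs are in-rooted.
\end{theorem}

For $d=1$ this improves the bound $2^{\OO(k^3\log k)}n^{\OO(1)}$ of~\cite{NRSS}. It is essential that all classes are rooted in the same direction.

\begin{theorem}\label{thm:several}
For $i\in[d]$, let $\Pi_i$ be the class of $\HH_i$-free digraphs, where $\HH_i$ is a finite family of weakly connected digraphs.
\begin{enumerate}
\item[(a)] Suppose that every vertex of every forbidden digraph is incident with at least two arcs. Assume, without loss of generality, that no member of a family $\HH_i$ contains another member of it, and that no class contains another class. Then \scattered{} is FPT if all forbidden digraphs are out-rooted or all are in-rooted, and it is \textup{W[1]}-hard otherwise.
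\item[(b)] The problem is \textup{W[1]}-hard for $d=2$ when $\Pi_1$ is the class of digraphs with in-degrees at most two and $\Pi_2$ is the class of digraphs with out-degrees at most two.
\end{enumerate}
\end{theorem}

Each class in (b) is tractable on its own by Theorem~\ref{thm:algorithm}. So for strong components, in contrast with~\cite{JKMR}, tractability is not preserved when classes are combined.

\medskip
\noindent{\bf Previous Work:}
The closest work is~\cite{NRSS}, described above. Scattered classes were first studied for constraint satisfaction by Ganian, Ramanujan and Szeider~\cite{GRS}, and then for graphs in~\cite{JKMR}. Jansen, de Kroon and W{\l}odarczyk~\cite{JKW} gave a single-exponential algorithm for the undirected problem with finite forbidden sets. Bla\v{z}ej et al.~\cite{BJORS} recently bounded the number of maximal source sides of small cuts that satisfy a hereditary CMSO property. Their theorem covers Eulerian and, more generally, balanced digraphs, and they point out that it fails for arbitrary digraphs.

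Hardness is known for some related problems. \textsc{Directed Odd Cycle Transversal}, which forbids an infinite family, is W[1]-hard~\cite{LRSZ}. So is \textsc{Directed Symmetric Multicut}, where the pairs to be separated are part of the input~\cite{OPW}. We know of no earlier hardness result for a fixed finite family with parameter $k$.

\medskip
\noindent{\bf Our Techniques:}
Theorem~\ref{thm:algorithm} uses iterative compression and important separators, as does~\cite{JKMR}. Given an old solution $W$, only the components that meet $W$ can cause trouble. We guess one such component and its class. A forbidden subgraph must be hit or disconnected. In the second case the solution contains a separator, which we push as far as possible \emph{subject to its source side remaining acceptable}.

In~\cite{JKMR} these separators are found by replacing one side of a cut with a small gadget. This is not available to us, because arbitrarily many arcs may cross a directed cut in the backward direction. We use the roots instead. If our component reaches no root of a forbidden subgraph, we push its separator towards the set of roots. If it reaches one, then it reaches one from a precomputed set of $2^{\OO(k)}$ roots, and we branch on the corresponding subgraph. Small sets that preserve reachability in this way are known~\cite{BCR,GMM20}.

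The hardness proof exploits the situation in which pushing fails. As in~\cite{PW,LRSZ}, the position at which a path is cut encodes a number. A forbidden subgraph with two independent entrances can demand that one of two paths is cut early. One with two independent exits can demand that one of two paths is cut late. Together these express \textsc{Multicolored Clique}.

The remaining work is structural. We show that a family which is not equivalent to a rooted one always supplies such gadgets, and that they can be wired together without creating other forbidden subgraphs.

\section{Preliminaries}

{\bf Graph Theory:}
Digraphs are finite and have no loops or parallel arcs. Two opposite arcs are allowed. Paths, walks and cycles are directed unless we say otherwise. \emph{Connected} means weakly connected and \emph{strong} means strongly connected. Forbidden digraphs are non-empty. A \emph{source component} is a strong component that no arc enters, and a \emph{sink component} is one that no arc leaves. The number of source components is the least size of a set from which all vertices are reachable.

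For $R\subseteq V(D)$, let $N^+(R)$ be the set of vertices outside $R$ that have an in-neighbor in $R$. For $v\notin S$, let $R(v,S)$ be the set of vertices reachable from $v$ in $D-S$. Note that $N^+(R(v,S))\subseteq S$.

\begin{definition}
Let $v\in V(D)$ and $Q\subseteq V(D)$. A set $R$ is a \textbf{$(v,Q)$-side} if $v\in R$, $R\cap Q=\emptyset$, and $v$ reaches every vertex of $R$ in $D[R]$.
\end{definition}

We use important separators~\cite{Marx} in the following form. It follows from the bound for digraphs in~\cite{CHM}, applied after adding a new sink with an arc from every vertex of $Q$.

\begin{proposition}[\cite{CHM}]\label{prop:important}
Given $D$, $v$, $Q$ and $k$, we can compute in time $4^kn^{\OO(1)}$ a family $\II(v,Q,k)$ of at most $4^k$ $(v,Q)$-sides, each with at most $k$ out-neighbors, with the following property. Every $(v,Q)$-side $R$ with $|N^+(R)|\le k$ is contained in some $R'\in\II(v,Q,k)$ with $|N^+(R')|\le|N^+(R)|$.
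\end{proposition}

We write $B(v,Q,k)$ for the union of the sets $N^+(R')$ over $R'\in\II(v,Q,k)$. It has at most $k4^k$ vertices, and it is empty if $v\in Q$.

\medskip
\noindent{\bf Parameterized Complexity:}
We follow the terminology of~\cite{book}. In \textsc{Multicolored Clique} the vertex set of a graph is partitioned into $V_1,\dots,V_\kappa$, and we look for a clique with one vertex in each part. This problem is W[1]-hard with parameter $\kappa$~\cite{book}. Constants in $\OO(\cdot)$, including the exponent of $n$, may depend on the fixed classes.

\section{FPT Algorithm for Rooted Forbidden Digraphs}

In this section we prove Theorem~\ref{thm:algorithm}. The in-rooted case follows from the out-rooted case by reversing all arcs. Forbidding $H$ as a subgraph is the same as forbidding, as induced subgraphs, all digraphs obtained by adding arcs to $H$, and these are out-rooted if $H$ is. So we assume that $\Pi_i$ is defined by a finite family $\HH_i$ of forbidden induced subgraphs, each out-rooted and with at most $h$ vertices.

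\begin{definition}
A set $Q\subseteq V(D)$, of any size, is a \textbf{modulator} if every strong component of $D-Q$ lies in $\Pi_1\cup\dots\cup\Pi_d$.
\end{definition}

The classes are hereditary. Hence $Q$ is a modulator if and only if every strong induced subgraph of $D-Q$ lies in one of the classes.

\subsection{Iterative Compression}

We add the vertices of $D$ one at a time and maintain a modulator of size at most $k$. Together with the next vertex, it is a modulator of the next digraph. At the cost of a factor $n$, we may therefore assume that a modulator $W$ with $|W|\le k+1$ is given. The new modulator is allowed to meet $W$.

\begin{redrule}\label{rr}
If a strong component $K$ of $D$ lies in one of the classes, delete $V(K)$ from $D$ and from $W$.
\end{redrule}

The rule is safe. A strong induced subgraph of $D$ is either disjoint from $K$ or contained in $K$, and in the latter case it lies in one of the classes. We call $D$ \emph{reduced} if the rule does not apply. In a reduced digraph every strong component meets every modulator.

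\subsection{Pushing and Witnesses}

The first lemma says that a separator can be pushed as long as its source side avoids some modulator.

\begin{lemma}\label{lem:push}
Let $D$ be reduced, and let $Q$ and $S$ be modulators with $|S|\le k$. Suppose that $v\notin S$ and $R(v,S)\cap Q=\emptyset$. Then some modulator of size at most $k$ meets $B(v,Q,k)$.
\end{lemma}

\begin{proof}
The set $R=R(v,S)$ is a $(v,Q)$-side with $N^+(R)\subseteq S$. Take $R'\in\II(v,Q,k)$ with $R\subseteq R'$ and $|N^+(R')|\le|N^+(R)|$, and put
\[
S'=(S\setminus N^+(R))\cup N^+(R').
\]
Then $|S'|\le k$. Let $K$ be a strong component of $D-S'$. If $K$ meets $R'$, then it is contained in $R'$, so it avoids $Q$. If $K$ does not meet $R'$, then it avoids $N^+(R)\subseteq R'\cup N^+(R')$, so it avoids $S$. In both cases $K$ lies in one of the classes. Thus $S'$ is a modulator.

Since $D$ is reduced, $v$ reaches $Q$ in $D$. Hence $N^+(R')$ is a non-empty subset of $S'\cap B(v,Q,k)$.
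\end{proof}

The next lemma is known in similar forms~\cite{BCR,GMM20}. We include the short proof.

\begin{lemma}\label{lem:witness}
Given $v$, $Q$ and $k$, we can compute in time $4^kn^{\OO(1)}$ a set $Q^*\subseteq Q$ of size at most $(k+1)4^{k+1}$ with the following property. If $|S|\le k$, $v\notin S$ and $R(v,S)$ meets $Q$, then $R(v,S)$ meets $Q^*$.
\end{lemma}

\begin{proof}
If $v\in Q$, take $Q^*=\{v\}$. Otherwise start with $Q^*=Q$. As long as some $q\in Q^*$ lies outside $B(v,Q^*,k+1)$, remove it. The final set has the required size.

A removal could destroy the property only if $R(v,S)\cap Q^*=\{q\}$ for some $S$ with $|S|\le k$. In that case $R=R(v,S\cup\{q\})$ is a $(v,Q^*)$-side with $q\in N^+(R)\subseteq S\cup\{q\}$. Some $R'\in\II(v,Q^*,k+1)$ contains $R$. As $q\notin R'$, we get $q\in N^+(R')$, contrary to the choice of $q$.
\end{proof}

\subsection{Algorithm}

For $i\in[d]$, let $Q_i$ be the set of vertices that are a root of some induced copy in $D$ of a member of $\HH_i$. Since $D-Q_i\in\Pi_i$, the set $Q_i$ is a modulator. For every $q\in Q_i$ fix one such copy with root $q$, and let $C_i(q)$ be its vertex set. For $w\in W$, let $Q_i^w$ be the set that Lemma~\ref{lem:witness} returns for $w$, $Q_i$ and $k$.

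Let $Z$ be the union of the following sets, over all $w\in W$ and $i\in[d]$:
\begin{enumerate}
\item $W$ and $B(w,Q_i,k)$;
\item $C_i(q)$, for every $q\in Q_i^w$;
\item $B(x,W,k)$, for every $q\in Q_i^w$ and $x\in C_i(q)$.
\end{enumerate}

\begin{lemma}\label{lem:hit}
Let $D$ be reduced and non-empty. If $D$ has a modulator of size at most $k$, then it has one of size at most $k$ that meets $Z$.
\end{lemma}

\begin{proof}
Let $S$ be a modulator of size at most $k$, and assume that $S\cap Z=\emptyset$. In particular $S\cap W=\emptyset$. The set $W$ is non-empty, so we can choose $w\in W$ for which $R=R(w,S)$ is inclusion-wise minimal. Let $K$ be the strong component of $D-S$ that contains $w$, and let $K\in\Pi_i$. By minimality, every vertex of $W\cap R$ reaches $w$ in $D-S$. So $W\cap R\subseteq V(K)$.

If $R\cap Q_i=\emptyset$, then Lemma~\ref{lem:push} gives a modulator of size at most $k$ that meets $B(w,Q_i,k)\subseteq Z$.

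Otherwise $R$ contains a vertex $q\in Q_i^w$. The set $C_i(q)\subseteq Z$ avoids $S$, and $q$ is a root of the digraph it induces. Hence $C_i(q)\subseteq R$. As $K\in\Pi_i$, some $x\in C_i(q)$ is not in $K$. This vertex is reachable from $w$, so it does not reach $K$ in $D-S$. Since $R(x,S)\subseteq R$, it follows that $R(x,S)\cap W=\emptyset$. Now Lemma~\ref{lem:push} gives a modulator of size at most $k$ that meets $B(x,W,k)\subseteq Z$.
\end{proof}

\begin{branchrule}\label{br}
For every $z\in Z$, recurse on $(D-z,\,k-1,\,W\setminus\{z\})$.
\end{branchrule}

The algorithm applies Reduction Rule~\ref{rr} exhaustively. If the digraph is then empty, it returns the vertices chosen so far. If the digraph is non-empty and $k=0$, the branch fails. Otherwise it applies Branching Rule~\ref{br}, which is correct by Lemma~\ref{lem:hit}.

\medskip
\noindent{\bf Running Time:}
Let $k$ be the original parameter. In every call $|W|\le k+1$, so $|Z|=\OO(dh\,k^3\,16^k)$. The set $Z$ can be computed in time $2^{\OO(k)}n^{\OO(1)}$, and the recursion has depth at most $k$. The total time is $2^{\OO(k^2)}n^{\OO(1)}$. This proves Theorem~\ref{thm:algorithm}.

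\section{The Dichotomy}

From now on every class is defined by finitely many connected forbidden subgraphs, each with at most $h$ vertices. Such a class is closed under subgraphs and under disjoint unions. We put $\ell=27h^4$.

\medskip
\noindent{\bf Outline of the section:}
Section~\ref{sec:forks} deals with forks, which are the local pieces of our wiring. Section~\ref{sec:gadgets} shows that a family is equivalent to an out-rooted one unless it allows forks and has a gadget with two inputs. Section~\ref{sec:hardness} turns such gadgets into a reduction. Section~\ref{sec:proofs} derives Theorems~\ref{thm:dichotomy} and~\ref{thm:several}.

\subsection{Forks}\label{sec:forks}

\begin{definition}
The \textbf{out-fork of length $t$} consists of three paths with $t$ arcs each that share only one vertex, the center. One path ends at the center and two start there. The \textbf{in-fork of length $t$} is its reverse. A class is \textbf{wide} if it contains both forks of length $h$.
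\end{definition}

A wide class contains the forks of all lengths, because the forbidden digraphs are connected and have at most $h$ vertices. We show that in a strong digraph each kind of fork forces the other.

\begin{lemma}\label{lem:branch}
Let $P$ and $P'$ be vertex-disjoint paths in a digraph, where $P'$ has at least $t^2$ vertices. Suppose that some walk from a vertex of $P$ to the first vertex of $P'$ avoids the first $t$ and the last $t$ vertices of $P$. Then the digraph contains an out-fork of length $t$.
\end{lemma}

\begin{proof}
Let $u$ be the last vertex of the walk on $P$. There is a path $Y$ from $u$ to the first vertex of $P'$ that meets $P$ only in $u$. On $P$ there are $t$ vertices before $u$ and $t$ vertices after it. So it suffices to find a path with $t$ arcs that starts at $u$ and otherwise avoids $P$.

If $Y$ has at least $t$ arcs, we are done. Otherwise $Y$ contains at most $t-1$ vertices of $P'$, one of which is the first. The rest of $P'$ falls into at most $t-1$ subpaths, each preceded on $P'$ by a vertex of $Y$. One of them has at least $t$ vertices. We follow $Y$ to the vertex preceding this subpath and continue along the subpath.
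\end{proof}

\begin{lemma}\label{lem:forks}
A strong digraph that contains an in-fork of length $3t^2$ contains an out-fork of length $t$. The same holds with the two kinds of fork exchanged.
\end{lemma}

\begin{proof}
The second statement follows from the first by reversal. Let $M$ be the path of the in-fork that starts at the center. Let $P_1$ and $P_2$ be the other two paths with the center removed. Then $P_1M$ and $P_2M$ are paths. Let $E$ consist of the last $t$ vertices of $M$. Suppose that there is no out-fork of length $t$.

Take a shortest path $Y$ from $V(M)$ to the set formed by the first $t$ vertices of $P_1$ and the first $t$ vertices of $P_2$. By symmetry, assume that it ends at a vertex $s$ of $P_1$. Shorten $P_1$ so that it starts at $s$. It still has at least $t^2$ vertices. The path $Y$ meets $M$ only in its first vertex $y$, and it avoids the first $t$ vertices of $P_2$. We apply Lemma~\ref{lem:branch} to $P_2M$ and $P_1$. With the walk $Y$, it shows that $y\in E$. With a final part of $Y$ as the walk, it shows that $Y$ avoids $P_2$.

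Next take a shortest path $Y'$ from $V(M)\cup V(P_1)\cup V(Y)$ to the first vertex of $P_2$, and let $z$ be its first vertex. Lemma~\ref{lem:branch}, applied to $P_1M$ and $P_2$, shows that $z\notin V(M)\setminus E$. So $z\in E\cup V(Y)\cup V(P_1)$.

Let $M'$ consist of the $t$ vertices of $M$ just before $E$, and let $M''$ consist of the first $t$ vertices of $M$. These sets are disjoint. Form a path $P^*$ as follows. Start at the first vertex of $M'$ and follow $M$ to $y$. Then follow $Y$ until it first meets $P_1$, follow $P_1$ to its end, and finish with $M''$. The path $P^*$ is disjoint from $P_2$. Its first $t$ vertices are $M'$ and its last $t$ vertices are $M''$.

The first vertex of $E$ lies on $P^*$. From it we can reach every vertex of $E\cup V(Y)\cup V(P_1)$ inside this set, and in particular $z$. Continuing along $Y'$ gives a walk to the first vertex of $P_2$ that avoids $M'\cup M''$. Lemma~\ref{lem:branch}, applied to $P^*$ and $P_2$, gives a contradiction.
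\end{proof}

\subsection{Gadgets}\label{sec:gadgets}

\begin{definition}
A \textbf{gadget} is a digraph $\Gamma$ with a set of \textbf{inputs} and a set of \textbf{outputs}, such that every vertex lies on a walk from an input to an output. Inputs and outputs are called \textbf{ports}, and a vertex that is both counts as two ports. The \textbf{extension} $\Gamma^+$ is obtained by attaching, for each port, a path on $\ell$ new vertices. This \textbf{tail} leads into the port if it is an input, and out of the port if it is an output.
\end{definition}

To \emph{switch off} a port $p$, we drop it from the ports. We then delete every vertex that no longer lies on a walk from an input to an output, together with its ports. The result is a possibly empty gadget $\Gamma\ominus p$, and $(\Gamma\ominus p)^+$ is a subgraph of $\Gamma^+$.

\begin{definition}
A gadget $\Gamma$ is \textbf{critical} for a class $\Pi$ if $\Gamma^+\notin\Pi$ and $(\Gamma\ominus p)^+\in\Pi$ for every port $p$.
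\end{definition}

Any gadget with $\Gamma^+\notin\Pi$ can be made critical by switching off ports one at a time. A critical gadget is non-empty, so it has at least one input and one output.

\begin{lemma}\label{lem:critical}
Let $\Gamma$ be critical for $\Pi$. If $\Gamma$ has one input, then $\Gamma^+$ is out-rooted. If it has more, then $\Gamma^+$ contains an in-fork of length $\ell$.
\end{lemma}

\begin{proof}
In the first case the first vertex of the input tail is a root. For the second case, note that $\Gamma$ is connected. Indeed, a forbidden subgraph lies in one connected component of $\Gamma^+$, and it would survive switching off a port of another component.

The sets of vertices reachable from the individual inputs cover $\Gamma$, and no arc leaves any of them. As $\Gamma$ is connected, two of them intersect. So two distinct inputs $a$ and $b$ reach a common output $o$. Take a path $P$ from $a$ to $o$ and a shortest path from $b$ to $P$. Together with the tails of $a$, $b$ and $o$, they contain the in-fork.
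\end{proof}

The next lemma finds a gadget of bounded size around any forbidden subgraph. Put $c=h(2\ell+1)^{2h}+2h\ell$.

\begin{lemma}\label{lem:extract}
Let $K$ be a strong digraph and $H$ a connected subgraph of $K$ with at most $h$ vertices. Then $H$ is contained in a subgraph $X$ of $K$ with at most $c$ vertices such that $X$ is strong or $X$ is the extension of a gadget.
\end{lemma}

\begin{proof}
We grow a connected subgraph $\Gamma$, starting from $H$. Let $\sigma(\Gamma)$ be the number of its source components plus the number of its sink components. If $\Gamma$ is strong, we stop with $X=\Gamma$.

Otherwise no strong component of $\Gamma$ is both a source and a sink component. For every source component $C$, choose a path in $K$ from $V(\Gamma)\setminus C$ to $C$ with no internal vertex in $\Gamma$. For every sink component $C$, choose such a path from $C$ to $V(\Gamma)\setminus C$. Suppose that all chosen paths have at least $\ell$ internal vertices. On each of them, call the $\ell$ internal vertices nearest to $C$ its tail. If these tails are pairwise disjoint, we stop. The ends of the paths in the source and sink components then serve as inputs and outputs, and $X=\Gamma^+$ is a subgraph of $K$.

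If we do not stop, one of the following two cases applies.

\emph{Case 1: some path with fewer than $2\ell$ internal vertices, all outside $\Gamma$, enters a source component from the rest of $\Gamma$, or leaves a sink component for the rest of $\Gamma$.} This happens if a chosen path is too short, and also if the tail of a source component meets the tail of a sink component. We add the path to $\Gamma$. The new vertices reach the old ones and are reachable from them, so neither summand of $\sigma$ increases. By symmetry, assume that the path runs from $u$ to a source component $C$. If $C$ reached $u$ before, then the number of strong components decreases. If not, then $C$ is now reachable from another source component, and $\sigma$ decreases.

\emph{Case 2: the tails of two source components meet, or the tails of two sink components meet.} By symmetry, consider source components $C_1$ and $C_2$. Let $z$ be the common vertex that is nearest to $C_1$ on the first tail. We add the two paths from $z$ to $C_1$ and to $C_2$. The source component $\{z\}$ replaces $C_1$ and $C_2$, and the number of sink components does not increase. So $\sigma$ decreases.

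Each step adds fewer than $2\ell$ vertices. If $\Gamma$ has $m$ vertices, then within $m$ steps we stop or $\sigma$ decreases, and by then $\Gamma$ has at most $(2\ell+1)m$ vertices. Initially $\sigma\le 2h$, and always $\sigma\ge 2$. Hence the final $\Gamma$ has at most $h(2\ell+1)^{2h}$ vertices, and its tails have at most $2h\ell$ vertices.
\end{proof}

\begin{lemma}\label{lem:tame}
Let $\Pi$ be the class of $\HH$-free digraphs. Suppose that $\Pi$ is not wide, or that every critical gadget for $\Pi$ with at most $c$ vertices has exactly one input. Then $\HH$ is equivalent to a finite family of out-rooted digraphs. The same holds for outputs and in-rooted digraphs.
\end{lemma}

\begin{proof}
Let $\HH'$ consist of all out-rooted digraphs with at most $c$ vertices that are not in $\Pi$. If $\Pi$ is not wide, add the out-fork of length $3h^2$, which is out-rooted. Let $K$ be a strong digraph.

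Suppose that $K$ contains a member of $\HH'$. If it is of the first kind, then $K\notin\Pi$. If it is the added fork, then $K$ contains both forks of length $h$ by Lemma~\ref{lem:forks}. One of them is not in $\Pi$, so again $K\notin\Pi$.

Conversely, suppose that $K\notin\Pi$, and apply Lemma~\ref{lem:extract} to a forbidden subgraph of $K$. If the resulting $X$ is strong, then $X\in\HH'$. Otherwise we switch off ports until we have a critical gadget $\Gamma$. Its extension is a subgraph of $K$ with at most $c$ vertices. If $\Gamma$ has one input, then $\Gamma^+\in\HH'$ by Lemma~\ref{lem:critical}. If it has more, then $\Pi$ is not wide by our assumption. In that case $K$ contains an in-fork of length $\ell=3(3h^2)^2$ by Lemma~\ref{lem:critical}, and hence the added out-fork by Lemma~\ref{lem:forks}.

The last statement follows by reversal.
\end{proof}

\subsection{Hardness}\label{sec:hardness}

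We give the reduction for an arbitrary number of classes.

\begin{definition}
Let $\Delta$ be a set of ports of a gadget $\Gamma$. The pair $(\Gamma,\Delta)$ is a \textbf{clause gadget for $\Pi_i$} if
\begin{itemize}
\item $\Pi_i$ is wide,
\item $\Gamma^+$ lies in none of $\Pi_1,\dots,\Pi_d$, and
\item $(\Gamma\ominus p)^+\in\Pi_i$ for every $p\in\Delta$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:hard}
Suppose that $(\Gamma_1,\Delta_1)$ is a clause gadget for $\Pi_\alpha$, where $\Delta_1$ consists of two inputs and one output. Suppose also that $(\Gamma_0,\Delta_0)$ is a clause gadget for $\Pi_\beta$, where $\Delta_0$ consists of two outputs. Then \scattered{} is \textup{W[1]}-hard. The case $\alpha=\beta$ is allowed.
\end{lemma}

\begin{proof}
Take an instance of \textsc{Multicolored Clique} with parts $V_1,\dots,V_\kappa$, where $\kappa\ge2$. For a pair $e=\{i,j\}\subseteq[\kappa]$, let $E_e$ be the set of edges between $V_i$ and $V_j$. We may assume that it is non-empty. Let $m\ge2$ be an upper bound on all $|V_i|$ and $|E_e|$. Identify each $V_i$ with a subset of $[m]$. List the edges of each $E_e$ in a sequence of length $m$, with repetitions if necessary.

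\medskip
\noindent{\bf A system of clauses:}
We use variables with values in $[m]$, each of \emph{height} $1$ or $2$. For every pair $e$ there are variables $x_e,\bar x_e$ of height $1$. For every $i\in[\kappa]$ there are variables $y_i,\bar y_i$ of height $2$. Let $k=2\binom{\kappa}{2}+2\kappa$ be the number of variables. There are four kinds of clauses, and each clause has a \emph{level}.
\begin{enumerate}
\item For every variable $v$, the clause $(v\le m)$. Its level is the height of $v$.
\item For every $e$ and $2\le a\le m$, the clause $(x_e\ge a\ \vee\ \bar x_e\ge m+2-a)$, of level $0$.
\item For every $i$ and $1\le a<m$, the clause $(y_i\le a\ \vee\ \bar y_i\le m-a)$, of level $2$.
\item For every $e$, $i\in e$ and $a\in[m]$, let $b$ be the end in $V_i$ of the $a$-th edge of $E_e$. We take two clauses of level $1$:
\begin{gather*}
(x_e\le a-1\ \vee\ \bar x_e\le m-a\ \vee\ y_i\ge b),\\
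(x_e\le a-1\ \vee\ \bar x_e\le m-a\ \vee\ \bar y_i\ge m+1-b).
\end{gather*}
Literals of the form $v\le0$ are omitted.
\end{enumerate}
In a clause of level $j$, every literal $v\le a$ has a variable of height $j$, and every literal $v\ge a$ has a variable of height $j+1$. The clauses of the first kind are always true. Their role is to force deletions in the digraph.

\begin{claim}\label{claim:clauses}
The clauses are satisfiable if and only if there is a multicolored clique.
\end{claim}

Given a clique, let $y_i$ be its vertex in $V_i$ and let $x_e$ be a position of its edge in $E_e$. Put $\bar v=m+1-v$ for each of these variables $v$. All clauses are then satisfied.

Conversely, take a satisfying assignment. The clauses of the second kind give $x_e+\bar x_e\ge m+1$, and those of the third kind give $y_i+\bar y_i\le m+1$. Consider the clauses of the fourth kind with $a=x_e$. Their first two literals are false, so $y_i\ge b$ and $\bar y_i\ge m+1-b$. Hence $y_i=b$. Thus for every $e=\{i,j\}$ the $x_e$-th edge of $E_e$ joins $y_i$ and $y_j$. This proves the claim.

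\medskip
\noindent{\bf Construction of the digraph:}
For every variable $v$ we create a path $P_v$. It is the concatenation
\[
F,\quad G_1,\,c_1,\,L_1,\quad G_2,\,c_2,\,L_2,\quad\dots,\quad G_m,\,c_m,\,L_m,\quad T,
\]
where each $c_a$ is a single vertex and the other parts are subpaths. We call $G_a,c_a,L_a$ the \emph{$a$-th segment} of $P_v$. A \emph{connector} is a new path with $\ell$ internal vertices.

We add $k+1$ vertex-disjoint \emph{layers}, all built in the same way. A layer consists of the following parts. Of each connector it contains the internal vertices.
\begin{itemize}
\item Three cycles $C_0,C_1,C_2$, each with more than $\ell$ vertices.
\item For every variable $v$ of height $j$, a connector from $C_j$ to the part $F$ of $P_v$, and a connector from the part $T$ of $P_v$ to $C_{j-1}$.
\item For every clause of level $j$, a copy of $\Gamma_0$ if $j=0$, and a copy of $\Gamma_1$ otherwise. The literals of the clause are assigned to distinct ports in $\Delta_0$ or $\Delta_1$, respectively. A literal $v\le a$ is assigned an input, which gets a connector from the part $L_a$ of $P_v$. A literal $v\ge a$ is assigned an output, which gets a connector to the part $G_a$ of $P_v$. Every other input gets a connector from $C_j$, and every other output gets a connector to $C_j$.
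\end{itemize}
An end of a connector on a cycle or on a path $P_v$ is an \emph{attachment vertex}. We make the cycles and subpaths long enough that all attachment vertices are distinct, and are at least $\ell$ arcs apart along their cycle or path. The resulting digraph $D$ can be built in polynomial time, and the budget is $k$.

\begin{claim}\label{claim:sound}
If $(D,k)$ has a solution $S$, then the clauses are satisfiable.
\end{claim}

Some layer is disjoint from $S$, and we use only the cycles, gadgets and connectors of this layer. Consider the gadget $\Gamma$ of a clause of level $j$. Suppose that in $D-S$ the cycle $C_j$ reaches the start of every input connector of $\Gamma$, and the end of every output connector reaches $C_j$. Then the strong component of $C_j$ contains a copy of $\Gamma^+$, so it lies in none of the classes. This is impossible.

Apply this to the clause $(v\le m)$. It shows that $S$ contains a vertex of $P_v$ before the part $T$. There are $k$ variables, so $S$ contains exactly one vertex of each $P_v$. Give $v$ the value $a$ if this vertex is in the $a$-th segment, and the value $1$ if it is in $F$.

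Suppose that a clause of level $j$ is false. For each of its literals $v\le a$, the deleted vertex of $P_v$ comes after $L_a$. So $C_j$ reaches all of $L_a$ through $F$. For each of its literals $v\ge a$, the deleted vertex comes before $G_a$. So all of $G_a$ reaches $C_j$ through $T$. The remaining ports are joined to $C_j$ directly. This is the situation that we excluded, and the claim follows.

\begin{claim}\label{claim:complete}
If the clauses are satisfiable, then $(D,k)$ has a solution.
\end{claim}

Let $S$ contain, for every variable $v$ with value $a$, the vertex $c_a$ of $P_v$. We assign levels to the vertices of $D-S$. If $v$ has height $j$, the vertices of $P_v$ before the deleted vertex get level $j$, and those after it get level $j-1$. In every layer, level $j$ is given to $C_j$, to the gadgets of the clauses of level $j$, and to the internal vertices of all connectors incident with these.

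No arc of $D-S$ goes from a higher level to a lower one. To see this, it suffices to look at the connectors that meet a path $P_v$. The connectors at $F$ and $T$ stay within one level. An input connector of level $j$ starts on a path of height $j$, so at level $j$ or $j-1$. An output connector of level $j$ ends on a path of height $j+1$, so at level $j$ or $j+1$.

Hence every strong component $K$ of $D-S$ lies within one level $j$. Put $\Pi=\Pi_\beta$ if $j=0$, and $\Pi=\Pi_\alpha$ otherwise. We show that $K\in\Pi$. This is clear if $K$ is a single vertex.

Suppose that $K$ is contained in one gadget $\Gamma$. If $\Gamma$ is a copy of $\Gamma_1$, choose an input that reaches $K$. One of the two inputs in $\Delta_1$ is different from it, and $K$ survives when that one is switched off. So $K\in\Pi$. For $\Gamma_0$ we argue in the same way with outputs.

In the remaining case, let $H$ be a connected subgraph of $K$ with at most $h$ vertices. It suffices to show that $H\in\Pi$. If $H$ meets no gadget, then it contains at most one attachment vertex, and it does not contain a whole cycle $C_j$. So it is a subgraph of a fork, and $H\in\Pi$ because $\Pi$ is wide.

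Now let $H$ meet a gadget $\Gamma$, and let $p$ be the port of a true literal of its clause. If the literal is $v\le a$, then the connector of $p$ starts after the deleted vertex of $P_v$, at level $j-1$. If it is $v\ge a$, then the connector ends before the deleted vertex, at level $j+1$. In both cases $K$ contains no internal vertex of this connector.

Since $K$ is strong and not contained in $\Gamma$, each of its vertices in $\Gamma$ lies on a walk in $K$ that enters $\Gamma$ through an input connector and leaves through an output connector. Neither of these is the connector of $p$. So $K$ meets $\Gamma$ only in $\Gamma\ominus p$, and it uses only connectors of ports of $\Gamma\ominus p$ to enter and leave. As connectors have $\ell\ge h$ internal vertices, $H$ is a subgraph of $(\Gamma\ominus p)^+\in\Pi$. This proves the claim.

\medskip
The three claims give a parameterized reduction from \textsc{Multicolored Clique}.
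\end{proof}

\subsection{Proofs of the Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
If $\HH$ is equivalent to a finite out-rooted or in-rooted family, we apply Theorem~\ref{thm:algorithm} to that family. Otherwise let $\Pi$ be the class of $\HH$-free digraphs. By Lemma~\ref{lem:tame}, the class $\Pi$ is wide, some critical gadget has at least two inputs, and some critical gadget has at least two outputs. The first gadget also has an output. Both are clause gadgets for any choice of $\Delta$, so Lemma~\ref{lem:hard} applies with $d=1$. Only gadgets with at most $c$ vertices are involved, so the case distinction can be made by a finite search.

Now let $\HH$ consist of the digraph $H$ given by $a\to b\leftarrow c\to e$. No fork has both a vertex of in-degree two and a vertex of out-degree two, so $\Pi$ is wide. Make $H$ a gadget with inputs $a,c$ and outputs $b,e$. Switching off any port leaves a gadget whose extension is a path or a subgraph of a fork. So this gadget is critical, and it can serve as both $\Gamma_1$ and $\Gamma_0$.
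\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
(a) The tractable case is Theorem~\ref{thm:algorithm}. For hardness, note that every non-empty subgraph of a fork has a vertex incident with at most one arc. So all classes are wide. For the same reason a forbidden subgraph cannot use a vertex of a tail, and so $\Gamma^+\in\Pi_i$ if and only if $\Gamma\in\Pi_i$.

Some $H\in\HH_\alpha$ is not out-rooted, so it has at least two source components. Make $H$ a gadget with one input in each source component and one output in each sink component. Switching off a port deletes its strong component. What remains is a proper subgraph of $H$, which lies in $\Pi_\alpha$.

For each $j\ne\alpha$ we have $\Pi_\alpha\not\subseteq\Pi_j$, so some $H_j\in\HH_j$ lies in $\Pi_\alpha$. Make every vertex of $H_j$ both an input and an output. Let $\Gamma_1$ be the disjoint union of $H$ and all the $H_j$, and let $\Delta_1$ consist of two inputs and one output of $H$. This is a clause gadget for $\Pi_\alpha$. A forbidden digraph that is not in-rooted gives $(\Gamma_0,\Delta_0)$ in the same way, and Lemma~\ref{lem:hard} applies.

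(b) The two classes forbid the in-star and the out-star with three leaves, respectively. Both are wide. Let $\Gamma$ be the disjoint union of the two stars, with the sources as inputs and the sinks as outputs. Then $\Gamma^+$ lies in neither class. Switching off any port of the in-star gives an extension in $\Pi_1$, and switching off any port of the out-star gives an extension in $\Pi_2$. So Lemma~\ref{lem:hard} applies with $\Gamma_0=\Gamma_1=\Gamma$. For $\Delta_1$ we take two leaves and the center of the in-star, and for $\Delta_0$ we take two leaves of the out-star.
\end{proof}

\section{Conclusion}

We have shown that \hfree{} is W[1]-hard for some finite families, and we have classified all finite families of connected digraphs. Unless $\mathrm{FPT}=\mathrm{W}[1]$, the tractable ones are exactly those that are equivalent to a finite family rooted in one direction. For these we obtained a $2^{\OO(k^2)}n^{\OO(1)}$ algorithm, which also handles scattered classes.

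Our classification does not cover disconnected forbidden digraphs. For two or more classes it is complete only when every vertex of every forbidden digraph is incident with at least two arcs. It would also be interesting to know whether the running time can be reduced to $2^{\OO(k\log k)}n^{\OO(1)}$.

\end{document}
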